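\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tl}{\widetilde}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\f}{\varphi}
\newcommand{\G}{{\mathbb G}}
\newcommand{\proj}{\mathbb P}
\newcommand{\quadr}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\cycl}{N_1}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\step}[2]{\par\medskip{\bf Step #1}\quad\emph{#2}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fano blow-ups with center of dimension\\ at most twice the pseudoindex minus two}
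\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fano manifolds $X$ of pseudoindex $i_X\ge 2$ which are obtained by blowing up a
submanifold of dimension at most $2i_X-2$.\\
We classify those of Picard number at least three up to isomorphism, and we describe the second
extremal ray of those of Picard number two. When the dimension of the center equals the
pseudoindex and $\dim X\ge 6$, the case in which Chierici and Occhetta determined the cone of
curves, we obtain the complete list of the manifolds.
\end{abstract}
\pagestyle{plain}
\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a complex projective manifold with $-K_X$ ample.
Its {\sf pseudoindex} $i_X$ is the least value of $-K_X\cdot C$ on rational curves $C\subset X$,
and its {\sf index} is the largest integer dividing $-K_X$. Suppose that $X$ is the blow-up
of a projective manifold $Y$ along a connected submanifold $B$. The fibers of the blow-up have
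codimension $\dim B+1$, so one expects few possibilities for $(Y,B)$ when $\dim B$ is small
compared with $i_X$.\par
Bonavero, Campana and Wi\'sniewski classified the pairs in which $B$ is a point \cite{BCW},
and Andreatta and Occhetta those with $\dim B<i_X$ \cite{AOlong}; for blow-ups of curves
see \cite{Ca,Ts}. For $\dim B=i_X\ge2$ and $\dim X\ge 6$, Chierici and Occhetta proved that the
cone $\cone(X)$ is of one of five types, and identified the only $X$ without a fiber type
contraction \cite[Theorems 1.1 and 1.2]{CO}; they had treated fivefolds of index two in
\cite{CO2}. More recently Watanabe has obtained classification results for $i_X=(\dim X+1)/2$ and
$i_X=\dim X/2$ \cite{Wa1,Wa2}. A proof of the generalized Mukai inequality
$\rho_X(i_X-1)\le\dim X$, which was verified in \cite{CO} for the manifolds considered there,
is given for all Fano manifolds in \cite{OA}.\par
\medskip
In this paper we improve the main theorem of \cite{CO} in two ways: we allow any center of
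dimension at most $2i_X-2$, and we pass from the cones to the manifolds. Our setup is the
following; it puts no upper bound on $\dim X$.

\begin{statement}\label{setup}
{\it $X$ is a Fano manifold of dimension $n$ and pseudoindex $i\ge2$, and $\sigma\colon X\to Y$ is
the blow-up of a projective manifold along a connected submanifold $B$ of dimension $b\le 2i-2$
and codimension at least two. We denote by $E$ the exceptional divisor, by $R_\sigma$ the ray of
$\sigma$ and by $l=n-b-1\ge i$ its length, and we set $k=l+i-1$.}
\end{statement}

We first give the classification for Picard number at least three.

\begin{theorem}\label{main}
Let $X$ be as in \ref{setup}, with $\rho_X\ge3$. Then $(Y,B)$ belongs to one of the twelve
series in the following table. The last column lists the extremal rays other than $R_\sigma$;
$\mathsf F$ denotes a ray of fiber type, and $\mathsf D$ a smooth blow-up with center of
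codimension $i+1$.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||p{4.7cm}|p{5cm}|c}
 & $Y$ & $B$ & \\ \hline\hline
(1) & $T\times\proj^k$, $T=\proj^{i-1},\proj^i$ or $\quadr^i$ & $T\times\proj^{i-2}$ & $\mathsf{F,F}$\\
(2) & $\proj^{i-1}\times\proj^{k+1}$ & $\proj^{i-1}\times\proj^{i-1}$ & $\mathsf{F,F}$\\
(3) & $\proj^{i-1}\times\quadr^{k+1}$ & $\proj^{i-1}\times\proj^{i-1}$ or $\proj^{i-1}\times\quadr^{i-1}$ & $\mathsf{F,F}$\\
(4) & smooth divisor of bidegree $(1,1)$ in $\proj^i\times\proj^{k+1}$ & preimage of a $\proj^{i-2}\subset\Lambda$, or of a $\proj^{i-1}\subset\proj^{k+1}\setminus\Lambda$ & $\mathsf{F,F}$\\
(5) & $\Bl_\Lambda\proj^{k+i}$, $\Lambda=\proj^{k-1}$ & preimage of a $\proj^{i-2}\subset\Lambda$, or of a $\proj^{2i-2}$ transverse to $\Lambda$ & $\mathsf{F,D}$\\
(6) & $\proj_{\proj^i}(\Ol^{i-1}\oplus\Ol(1)^{l+1})$ & $\proj_{\proj^i}(\Ol^{i-1})$ & $\mathsf{F,D}$\\
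(7) & $\Bl_\Lambda\proj^{k+i}$, $\Lambda=\proj^{i-2}$ & strict transform of a $\proj^{2i-2}\supset\Lambda$ & $\mathsf{D,F}$\\ \hline
\end{tabular}
\end{center}
Here subspaces are linear, $\quadr^{i-1}$ is a linear section of $\quadr^{k+1}$, and in {\rm(4)}
$\Lambda=\proj^{l-1}$ is the locus over which $Y\to\proj^{k+1}$ has fibers $\proj^i$.
If $T=\quadr^2$ there is one more ray of fiber type.\\
Conversely, for all $l\ge i\ge2$ each of these pairs gives a manifold as in \ref{setup}.
\end{theorem}

We then turn to Picard number two, where birational contractions appear exactly at the end of
our range. We write $S^{10}\subset\proj^{15}$ for the spinor variety.

\begin{theorem}\label{two}
Let $X$ be as in \ref{setup}, with $\rho_X=2$, and let $R\ne R_\sigma$ be the second extremal ray.
Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $R$ is of fiber type, spanned by a dominating unsplit family $V$ with $E\cdot V=1$.
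\item[\rm(b)] $b=2i-2$, $Y\simeq\proj^{3i-1}$, and $R$ is spanned by the strict transforms of the
secant lines of $B$. It is of fiber type unless $B$ is a Severi variety or lies in a hyperplane.
\item[\rm(c)] $b=2i-2$, the contraction of $R$ is the blow-up of $\proj^n$ along a submanifold $B'$
of a hyperplane, and we are in one of the following seven cases, all of which occur
(a subscript $s$ denotes a smooth linear section of codimension $s$).
\end{itemize}
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c|c|c}
$i$ & $Y$ & $B$ & $B'$ & \\ \hline\hline
2 & $\G(1,4)_s$ & $\proj^2$ & $(\proj^1\times\proj^2)_s$ & $s=0,1$\\
3 & $\G(1,5)$ & $\G(1,3)$ & $\proj^1\times\proj^3$ & \\
3 & $S^{10}_s$ & $\proj^4$ & $\G(1,4)_s$ & $s=0,1,2$\\
5 & $E_6/P_1$ & $\quadr^8$ & $S^{10}$ & \\ \hline
\end{tabular}
\end{center}
\end{theorem}

In particular, if $b\le 2i-3$ then $X$ is as in (a) or
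$X\simeq\proj^{i-1}\times\Bl_{\proj^{i-2}}\proj^k$. Since $i\le 2i-2$, the two theorems contain
those of \cite{CO}. In the setting of that paper we can also list the manifolds in case (a), which
completes the classification.

\begin{theorem}\label{equal}
Let $X$ be as in \ref{setup}, with $b=i$, $n\ge6$ and $\rho_X=2$, and let $H$ be the ample
generator of $\operatorname{Pic}(Y)$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $n=2b+1$, and $(Y,B)$ is $(\proj^n,\proj^b)$, $(\quadr^n,\proj^b)$ or
$(\quadr^n,\quadr^b)$, with $B$ the intersection of $Y$ with a linear space.
\item[\rm(ii)] $n\ge 2b+1$, $Y$ is a del Pezzo manifold, and $B$ is the complete intersection of
$n-b$ members of $|H|$.
\item[\rm(iii)] $n\ge 2b+1$, $Y$ is a del Pezzo manifold of degree $3$, $4$ or $5$, and $B$ is a
linear space, a quadric or a cubic scroll surface; moreover $\deg B\le\deg Y-2$, and $B$ is the
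scheme-theoretic intersection of $Y$ with a linear space.
\end{itemize}
Conversely, for $b\ge2$ every such smooth pair gives a Fano manifold of pseudoindex $b$.
\end{theorem}

For $b>i$ we do not classify the manifolds in case (a) of Theorem \ref{two}; they include
blow-ups of complete intersections of high index along linear sections.\par
\medskip
As in \cite{AOlong} and \cite{CO}, we estimate loci of unsplit families and distinguish cases
according to the existence of a suitable dominating one. The additional tool is Proposition
\ref{key}, which produces a rational curve of low degree meeting a given subvariety. Its proof
adapts an idea of \cite{OA}: the cotangent class is positive on stable maps through a general
point, and on the boundary it depends only on the marked component.\par
Sections 2--4 contain the preliminaries. Theorem \ref{main} is proved in sections 5 and 6,
Theorem \ref{two} in section 7 and Theorem \ref{equal} in section 8.

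\section{Background material}

We write $\deg$ for the anticanonical degree of a rational curve or of a family of such curves.
For a closed subset $S\subset X$, $\cycl(S)$ and $\cone(S)$ are the subspace and the cone of
$\cycl(X)$ spanned by the curves in $S$. Projectivizations parametrize quotients, and a
{\sf projective bundle} is a smooth morphism whose fibers are projective spaces.

\subsection{Fano-Mori contractions}

\begin{proposition}\label{contr}
Let $\f$ be the contraction of a $K$-negative extremal ray of length $\ell$ on a projective manifold.
\begin{itemize}
\item[\rm(a)] {\rm\cite{Wi}} Every component of a nontrivial fiber has dimension at least
$\ell-1+\codim\Exc(\f)$.
\item[\rm(b)] {\rm\cite[Theorem 1.3]{HN}} If $\f$ is of fiber type and all fibers have dimension
$\ell-1$, then $\f$ is a projective bundle.
\item[\rm(c)] {\rm\cite[Theorem 5.1]{AOsp}} If $\f$ is divisorial and all nontrivial fibers have
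dimension $\ell$, then $\f$ is the blow-up of a manifold along a submanifold.
\end{itemize}
\end{proposition}

\begin{theorem}{\rm\cite[Theorem 1.3]{AOlong}}\label{AO}
Let $X$ be a Fano manifold which is the blow-up of a projective manifold $Y$ along a connected
submanifold $B$ of dimension $t$. If $i_X\ge t+2$, then $(Y,B)=(\proj^n,\proj^t)$. If
$i_X=t+1\ge2$ and $\rho_X=2$, then $(Y,B)$ is $(\proj^n,\proj^t)$, $(\quadr^n,\proj^t)$ or
$(\quadr^n,\quadr^t)$. In all cases $B$ is the intersection of $Y$ with a linear space.
\end{theorem}

In the first assertion connectedness need not be assumed, as one sees by applying it to one
component of $B$. We will also use that the base of a Fano manifold $\proj(\cE)$ is Fano
\cite[Theorem 1.6]{SW}, and the following facts.

\begin{theorem}{\rm\cite{AW,El}}\label{unif}
A vector bundle on $\proj^n$ or $\quadr^n$, $n\ge 2$, which is trivial on all lines is trivial.
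A vector bundle on $\proj^n$ of type $(1,0,\dots,0)$ on all lines is the direct sum of a trivial
bundle and either $\Ol(1)$ or $T_{\proj^n}(-1)$.
\end{theorem}

\subsection{Families of rational curves}

We follow \cite{Ko}. A {\sf family} $V$ is an irreducible component of
$\mathrm{RatCurves}^n(X)$. It is {\sf unsplit} if it is proper, and {\sf dominating} if the union
$\loc(V)$ of its curves is dense. We denote by $V_x$ the subfamily of curves through $x$, and by
$\loc(V)_S$ the union of the curves meeting $S$. On a Fano manifold, families of degree less than
$2i_X$ are unsplit, and so are the families of least degree in an extremal ray. A {\sf minimal}
dominating family, that is, one of least degree, has degree at most $\dim X+1$ and is proper at a
general point.

\begin{lemma}{\rm\cite[IV.2.6]{Ko}, \cite[\S5]{ACO}, \cite[\S3]{Oc}}\label{loci}
Let $V$ be a family on a projective manifold $X$.
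\begin{itemize}
\item[\rm(a)] If $V_x$ is proper and nonempty, then $\cycl(\loc(V_x))=\real[V]$, and every
component of $\loc(V_x)$ has dimension at least $\deg V-1+\codim\loc(V)$.
\item[\rm(b)] Let $V$ be unsplit and let $S$ be an irreducible closed subset with
$[V]\notin\cycl(S)$. Every component of the variety of pointed curves of $V$ with marked point in
$S$ has dimension at least $\dim S+\deg V-2$, and its universal curve is generically finite over
its image in $X$. So every curve of $V$ meeting $S$ lies in a component of $\loc(V)_S$ of dimension
at least $\dim S+\deg V-1$.
\item[\rm(c)] If $V$ is unsplit, then $\cone(\loc(V)_S)\subset\cone(S)+\real[V]$. If moreover
$\cone(S)$ lies in an extremal ray $R\not\ni[V]$, then
$\cone(\loc(V)_S)\subset R+\real_{\ge0}[V]$.
\end{itemize}
\end{lemma}

Unsplit families $V^1,\dots,V^m$ define the {\sf rc$(V^1,\dots,V^m)$-fibration}. This is a proper
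morphism on an open subset of $X$, whose fibers are the equivalence classes for chains of curves
of these families; the curves in a fiber have classes in the span of the $[V^j]$
\cite[IV.4.16, IV.3.13.3]{Ko}.

\begin{theorem}\label{char}
Let $X$ be a projective manifold of dimension $n$.
\begin{itemize}
\item[\rm(a)] {\rm\cite{CMS}} If $X$ is Fano and its minimal dominating families have degree $n+1$,
then $X\simeq\proj^n$.
\item[\rm(b)] {\rm\cite{CMS,Mi,DH}} If $X$ is Fano and $i_X\ge n$, then $X\simeq\proj^n$ or
$X\simeq\quadr^n$.
\item[\rm(c)] {\rm\cite[Theorem 1.1]{Oc}} If $X$ has numerically independent dominating unsplit
families of degrees $n_1+1,\dots,n_m+1$ with $\sum n_j=n$, then $X\simeq\prod\proj^{n_j}$.
\end{itemize}
\end{theorem}

\section{Subvarieties and rational curves of low degree}

The three results of this section do not depend on \ref{setup}.

\begin{proposition}\label{key}
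Let $X$ be a Fano manifold, $S\subset X$ an irreducible closed subset of codimension $c$, and
$D\not\equiv0$ a divisor which vanishes on $\cycl(S)$. Then there is a connected effective
$1$-cycle $\Gamma$ with rational components, meeting $S$, such that $D\cdot\Gamma\ne0$ and
$\deg\Gamma\le c+1$.
\end{proposition}

\begin{proof}
Fix a very general point $x\notin S$; every rational curve through $x$ is free
\cite[II.3.11]{Ko}. There is a very free curve joining $x$ to a point $y\in S$
\cite[IV.3.9]{Ko}. Free curves span $\cycl(X)$, because rational curves do and each of them is the
handle of a comb with very free teeth which deforms to a free curve \cite[II.7.9]{Ko}. Attaching
a free curve if necessary, and smoothing with $x$ and $y$ fixed \cite[II.7.6]{Ko}, we find a
rational curve through $x$ and $y$ whose class $\beta$ satisfies $D\cdot\beta\neq0$. Let
$d=\deg\beta$; we may assume $d>c+1$.\par
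The two-pointed deformations of this curve with first point $x$ and second point in $S$ have a
component of dimension $r\ge d-c-1\ge1$. Let $M$ be a projective manifold which is generically
finite and surjective over its closure in $\overline M_{0,2}(X,\beta)$ and carries a family of
stable maps, with sections $s_1,s_2$. Let $\psi$ be the class of the cotangent line along $s_1$.

\step{1}{The class $\psi$ is nef and big.}
Fix a very ample divisor on $X$. Consider a family of pointed genus zero stable maps over a smooth
complete curve $T$, with general member irreducible and nonconstant, and with $s_1$ mapped to $x$.
Let $L$ be the pull-back of the divisor to the total space and $a$ its degree on the fibers. As
$L-as_1$ is orthogonal to the fibers and $L\cdot s_1=0$, the Hodge index theorem gives
\begin{equation}\label{hodge}
a^2\,\psi\cdot T=-a^2s_1^2\ge L^2\ge0 .
\end{equation}
For an arbitrary curve in $M$ we make a base change and keep only the component of the total space
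containing $s_1$, marking its nodes; this does not change $\psi$. Then either (\ref{hodge})
applies, or we have a family of stable pointed curves, on which the cotangent classes are nef.
So $\psi$ is nef.\\
The push-forward $\eta$ of $L^2$ to $M$ is the pull-back of an ample class by the generically finite
map $M\to\mathrm{Chow}(X)$, so it is big. By (\ref{hodge}), $a^2\psi-\eta$ is nonnegative on covering
families of curves of $M$, hence pseudoeffective \cite[Theorem 0.2]{BDPP}. So $\psi$ is big.

\step{2}{Conclusion.}
The relation of Lee and Pandharipande \cite[Theorem 1]{LP}, applied to two very ample divisors with
difference $D$, gives
$$ev_2^*D-ev_1^*D\equiv(D\cdot\beta)\psi-\sum m_j\Delta_j .$$
Here the $\Delta_j$ are prime divisors of $M$, and $m_j$ is a linear combination of the numbers
$D\cdot C''$, where $C'\cup C''$ runs over the decompositions of the general curve of $\Delta_j$
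at a node, with $s_1\in C'$ and $s_2\in C''$. The left hand side is numerically trivial and
$\psi^r>0$. Hence there is a $\Delta_j$ with $\psi^{r-1}\cdot\Delta_j\ne0$ whose general curve has
such a decomposition with $D\cdot C''\ne0$.\par
Let $C_0\subset C'$ be the component containing $s_1$, and let $m$ be the number of nodes on it.
After a generically finite base change, $\psi|_{\Delta_j}$ is pulled back from a variety of
$(m+1)$-pointed stable maps with first point $x$, whose general member is irreducible of class
$[C_0]$. Such a map is free or constant, so this variety has dimension at most $\deg C_0+m-2$.
By stability the $m-1$ branches at $C_0$ not containing $s_2$ have positive degree. Therefore
$$d-c-2\le r-1\le\deg C_0+m-2\le\deg C'-1,$$
that is, $\deg C''\le c+1$. We take for $\Gamma$ the image cycle of $C''$.
\end{proof}

The next two lemmas are variations on standard arguments.

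\begin{lemma}\label{product}
Let $p\colon P\to M$ be a $\proj^r$-bundle between projective manifolds, with $M$ rationally
connected. Let $q\colon P\to Z$ be a morphism with connected fibers onto a normal projective variety
of dimension $r$, finite on the fibers of $p$. Then $Z\simeq\proj^r$ and
$(p,q)\colon P\to M\times Z$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $-K_{P/M}\equiv q^*A+p^*L$, with $A$ an ample $\quadr$-divisor. Over any curve of $M$ both
$K_{P/M}^{r+1}$ and $(q^*A)^{r+1}$ vanish, so $L\equiv0$. Thus $K_{P/M}$ is numerically trivial on a
general fiber of $q$, and the finite map from this fiber to $M$ is \'etale. Since $M$ is simply
connected it is an isomorphism. So $(p,q)$ is finite and birational onto a normal variety.
\end{proof}

\begin{lemma}\label{secant}
Let $\sigma\colon X\to Y$ be the blow-up of a projective manifold along a submanifold $B$ of
codimension $l+1$, with exceptional divisor $E$. Let $C\not\subset E$ be a curve of an unsplit family
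$V$, whose normalization has at least two points over $E$. Then $\sigma(C)$ lies in an irreducible
subvariety $A$ with $\dim A\ge l+\deg V-1$ and $\cycl(A)=\real\,\sigma_*[V]$, such that every curve
in $A$ through a general point of $A$ meets $B$. In particular $\dim(A\cap B)\ge\dim A-1$.
\end{lemma}

\begin{proof}
Mark a point of $C$ on a nontrivial fiber $F_\sigma$ of $\sigma$. Let $T$ be a component, containing
this pointed curve, of the variety in Lemma \ref{loci} (b) for $S=F_\sigma$. Let $u\colon P\to Y$ be
the map from its universal curve, and set $A=u(P)$. By Lemma \ref{loci}, $u$ is generically finite
and the assertions on $\dim A$ and $\cycl(A)$ hold. The assumptions on $C$ define an open subset
$T^0\subset T$, and all preimages of a general point of $A$ lie over $T^0$.\par
Suppose that a curve $\gamma\subset A$ through such a point misses $B$. Choose a curve in $P$
dominating $\gamma$; it is not a fiber of $P\to T$. Base change to its normalization gives a ruled
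surface with a section $\gamma'$ mapping onto $\gamma$. On this surface the preimage of $B$
contains the marked section $s$ and a second curve $s'$. Both miss $\gamma'$, so they are numerically
proportional, and $s^2\ge0$. But the image of the surface in $Y$ contains $\gamma$ and a curve meeting
$B$, so it has dimension two; as $s$ is contracted, $s^2<0$, a contradiction.\par
The last assertion follows by taking general complete intersection curves in $A$.
\end{proof}

\section{Curves meeting the center of the blow-up}

From now on $X$ is as in \ref{setup}. We denote by $F_\sigma\simeq\proj^l$ a nontrivial fiber of
$\sigma$, by $V^\sigma$ the family of lines in these fibers and by $f$ its class. We will constantly
use the inequalities
$$b<k,\qquad i+1\le k,\qquad n\le k+i<2k,$$
where $n=k+i$ if and only if $b=2i-2$. Families of degree at most $i+1$ are unsplit. Hence a ray
of fiber type whose general fiber has dimension at most $i$ contains a dominating unsplit family.\par
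To a rational curve $\Gamma\subset Y$ we associate a rational curve $\tl\Gamma\subset X$ with
\begin{equation}\label{deg}
\deg\Gamma=\deg\tl\Gamma+l\,E\cdot\tl\Gamma .
\end{equation}
If $\Gamma\not\subset B$ we take the strict transform. So $\deg\Gamma\ge i$ in this case, and
$\deg\Gamma\ge k+1$ if $\Gamma$ meets $B$. If $\Gamma\subset B$, let $\bigoplus\Ol(a_j)$ be the
pull-back of $N=N_{B/Y}$ to the normalization, and set
$$a=\max a_j,\qquad \epsilon=\sum(a-a_j),\qquad \kappa=-K_B\cdot\Gamma .$$
We take for $\tl\Gamma\subset E$ the section given by a summand $\Ol(a)$. Then
\begin{equation}\label{sec}
E\cdot\tl\Gamma=a,\qquad \deg\tl\Gamma=\kappa+a-\epsilon\ge i,
\end{equation}
and a curve in $E$ of degree $j$ over $\Gamma$ has class $j[\tl\Gamma]+j'f$ with $j'\ge0$.

\begin{remark}\label{transv}
Let $R$ be a ray with $E\cdot R>0$ whose contraction is a smooth blow-up, with exceptional divisor
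$E_1$. Then $E\cap E_1$ is reduced. Indeed, the fibers of $R$ have dimension at least two, so every
component of $E\cap E_1$ contains a curve of $R$. If $E$ and $E_1$ were tangent along this component,
their normal bundles would have the same degree on that curve.
\end{remark}

\begin{definition}
A {\sf positive family} is a dominating unsplit family $V$ on $X$ such that $E\cdot V>0$.
\end{definition}

\begin{proposition}\label{face}
A positive family $V$ spans an extremal ray $R_1$. The cone $R_\sigma+R_1$ is a face of $\cone(X)$,
and its contraction $\pi\colon X\to Z$ satisfies $\dim Z\le n-k\le i$.
\end{proposition}

\begin{proof}
Let $\Sigma=R_\sigma+\real_{\ge0}[V]$ and let $\Pi$ be its span. By Lemma \ref{loci} every point of
$X$ lies on a component $S$ of some $\loc(V)_{F_\sigma}$, with $\dim S\ge k$ and
$\cone(S)\subset\Sigma$. So the fibers of a ray not contained in $\Sigma$ have dimension at most $i$.
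By Proposition \ref{contr} (a), $X$ has no small contractions, and therefore every linear system
without fixed components is nef.\par
Let $A$ be the strict transform of a general very ample divisor under the rc$(V,V^\sigma)$-fibration
($A=0$ if this is constant). It is nef, and vanishes on $\Pi$ since a general fiber contains curves
of both families. Suppose that it vanishes on an extremal ray $R\not\subset\Pi$. A curve of $R$
meeting a general fiber would lie in it, which is impossible. So $\Exc(R)$ is a divisor vanishing on
$\Pi$, and it contains one of the varieties $S$. The contraction of $R$ is finite on $S$ and has
fibers of dimension at least $i$, whence $\dim\Exc(R)\ge k+i\ge n$, which is absurd. Thus
$\cone(X)\cap\Pi$ is a face.\par
In the same way the rc$V$-fibration gives a nef divisor vanishing on $V$. It is positive on $f$,
because a general fiber meets $E$ and contains no curve of $R_\sigma$. So $[V]$ spans the second ray
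of the face. Finally, every fiber of $\pi$ contains some $S$.
\end{proof}

\section{Manifolds with a positive family}

In this section $\rho_X\ge3$ and $X$ has a positive family $V$. We keep the notation $R_1$, $\Pi$,
$\pi$, and factor $\pi=\pi_Y\circ\sigma$. Note that $\pi_Y$ is an elementary contraction and that
$B$ dominates $Z$. Fibers over $z\in Z$ are denoted by $X_z$, $Y_z$, $B_z$.

\begin{lemma}\label{other}
Let $R_2\not\subset\Pi$ be an extremal ray. Then $\Exc(R_2)$ is $X$ or a divisor dominating $Z$, and
it is the locus of an unsplit family $V^2$ in $R_2$. Moreover $E\cdot R_2\le0$ and $\dim Z\ge i-1$.
\end{lemma}

\begin{proof}
The fibers of $R_2$ are finite over $Z$, so they have dimension at most $\dim Z\le i$. If $R_2$ is of
fiber type we take for $V^2$ a dominating unsplit family, and otherwise a family of least degree.
Proposition \ref{contr} (a) and Lemma \ref{loci} (a) give everything except the sign of $E\cdot R_2$.\\
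If $E\cdot R_2>0$, a general curve of $V^2$ is not in $E$. It lies in a component $S$ of some
$\loc(V^2)_{F_\sigma}$ of dimension at least $k$. Then $\sigma(S)$ has dimension at least $k>i$ and is
finite over $Z$, a contradiction.
\end{proof}

\begin{proposition}\label{small}
If $\dim Z=i-1$, then $(Y,B)$ is as in {\rm(1)}, {\rm(2)} or {\rm(3)}.
\end{proposition}

\begin{proof}
By Proposition \ref{contr} the contraction of a ray $R_2\not\subset\Pi$ is a $\proj^{i-1}$-bundle
$X\to M$. By Lemma \ref{product}, $X\simeq M\times\proj^{i-1}$ and $\pi$ is the second projection.
So $\rho_M=2$, and $\sigma$ is induced by a smooth blow-down of $M$ with center of dimension
$b-i+1\le i-1$. Since $i_M\ge i$, and the blow-up of a linear $\proj^t$ in a projective space has
pseudoindex at most $t+2$, we conclude by Theorem \ref{AO}.
\end{proof}

For the rest of the section we assume $\dim Z=i$, so that $n=k+i$ and $b=2i-2$. By Theorem \ref{AO},
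for general $z$ we have $Y_z\simeq\proj^k$, and $B_z$ is a linear $\proj^{i-2}$. The strict transforms
of the lines of $Y_z$ meeting $B_z$ in a point have degree $i$ and span $R_1$.

\begin{lemma}\label{Bprod}
Suppose that $B$ has an unsplit family with $\kappa\ge i+1$ which is not contracted by $\pi_Y$.
Then $B\simeq\proj^i\times\proj^{i-2}$, the map $B\to Z$ is the first projection, and the family
consists of the lines in the factors $\proj^i$.
\end{lemma}

\begin{proof}
By Lemma \ref{loci} (a) the pointed loci of the family are finite over $Z$, so the family dominates
$B$ and $\kappa=i+1$. If $i\ge3$, the lines $\Gamma\subset B_z$ give a second dominating family, with
$\kappa=i-1$. It is unsplit: the curves $\tl\Gamma$ have degree $i$, so their limits are irreducible
and reduced, and they map birationally to $B$ by the sentence following (\ref{sec}). Theorem
\ref{char} (c) gives the product structure. The map $B\to Z$ has connected fibers and contracts the
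second factor, so it is the projection.
\end{proof}

\begin{lemma}\label{ratsec}
The map $B\to Z$ has a rational section.
\end{lemma}

\begin{proof}
If $i=2$ the map is birational, so let $i\ge3$. Choose a second two-dimensional face
$R_\sigma+R_2$ containing $R_\sigma$. By Lemma \ref{other}, $\sigma(\Exc(R_2))$ is equal to $B$ or
contains a hypersurface of $Y_z$; in both cases it meets $B$. As $E\cdot R_2\le0$, some curves of
$V^2$ lie in $E$. Take a family of rational curves $\Gamma$ on $B$, of least degree with respect to an
ample divisor among those with class in the extremal ray $\sigma_*R_2$ of $\cone(Y)$. It is unsplit.
Moreover $[\tl\Gamma]\in R_\sigma+R_2$, so $a\le0$.\par
If $\kappa\ge i+1$ we conclude by Lemma \ref{Bprod}. Otherwise (\ref{sec}) gives $\kappa=i$ and
$a=\epsilon=0$ for every curve of the family. Thus $N$ is trivial on these curves, $E\cdot R_2=0$ and
$[\tl\Gamma]\in R_2$.\par
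The set $\loc(V^2)_{X_z}$ has codimension at most one and its curves have classes in
$\Pi+\real[V^2]$. Since $i\ge3$, Proposition \ref{key} gives $\rho_X=3$. A fourth extremal ray would be
spanned by $-\alpha f+\beta[V]+\gamma[V^2]$ with $\alpha>0$ and $\beta,\gamma\ge0$, so it would be
positive on $E$, against Lemma \ref{other}. Hence $\cone(X)=R_\sigma+R_1+R_2$. In particular $-K_X-E$
is ample, so $E$ and $B$ are Fano. Let $\f\colon X\to Z'$ be the contraction of $R_1+R_2$; every fiber
contains a curve of $V$, so $\f(E)=Z'$.\par
We claim that $\dim Z'=l$. Let $y$ be a general point of the locus of the curves $\Gamma$, and let $T$
be a component of their locus at $y$. By Lemma \ref{loci} (a), $T$ is finite over $Z$, and either
$\dim T=i$, or $\dim T=i-1$ and the curves cover $B$. In both cases $\pi_Y(T)$ meets the open subset of
$Z$ over which $(Y_z,B_z)=(\proj^k,\proj^{i-2})$. Let $\Delta$ be the closure of the union of the
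corresponding fibers $X_z$. The variety $\f(\sigma^{-1}(y'))$ does not depend on $y'\in T$, because
$N$ is trivial on the curves $\Gamma$, and it equals $\f(X_z)$ if $y'\in B_z$. So $\dim\f(\Delta)=l$.
If $\dim T=i$, then $\Delta=X$. Otherwise $\Delta$ is a divisor which vanishes on $\Pi$, so it is
positive on $R_2$. It then meets all the curves $\tl\Gamma$, which cover $E$, and $\f(\Delta)=Z'$.
This proves the claim.\par
By Lemma \ref{product}, applied to the Stein factorization of $\f|_E$, we have
$E\simeq B\times\proj^l$. The restriction of $\Ol(E)$ to a slice is a line bundle on $B$ which has
degree one on the lines of $B_z$. So the generic fiber of $B\to Z$ is a trivial Severi--Brauer variety.
\end{proof}

\begin{lemma}\label{bundle}
The variety $Z$ is smooth and $Y=\proj_Z(\cE)$ for a vector bundle $\cE$.
\end{lemma}

\begin{proof}
By Lemma \ref{ratsec} the generic fiber of $\pi_Y$ is a Severi--Brauer variety with a rational point.
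So some divisor on $Y$ has degree one on the lines of $Y_z$, and the ray of $\pi_Y$ has length $k+1$.
By Proposition \ref{contr} (b) it is enough to prove that $\pi$ is equidimensional.\par
Let $X_0$ be a component of a fiber, of maximal dimension, and suppose $\dim X_0>k$. By maximality and
Lemma \ref{loci} (b) we have $[V]\in\cycl(X_0)$. So $X_0$ meets $E$, and since $k>b$ it contains curves
of $R_\sigma$. Thus $\cycl(X_0)=\Pi$, and $X_0$ meets every divisor dominating $Z$. Take $R_2$ and $V^2$
as in Lemma \ref{other}; by Lemma \ref{loci} (b), $\loc(V^2)_{X_0}=X$. Then every component of every
fiber of $R_2$ meets $X_0$, in a finite set, and has dimension at most $i-1$. So the contraction of
$R_2$ is a $\proj^{i-1}$-bundle $p\colon X\to M$, and $p(X_0)=M$.\par
Let $A$ be the pull-back of an ample $\quadr$-divisor on $Z$, of degree one on the lines in the fibers
of $p$. By the Leray--Hirsch theorem
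$$A^i=c_1A^{i-1}+\dots+c_i,\qquad c_j\in H^{2j}(M,\quadr).$$
The class $c_1=p_*(A^i)$ is nef and nonzero, being a positive multiple of $p_*[X_z]$. From $A^{i+1}=0$
we get $c_{j+1}=-c_1c_j$, and restricting the relation to $X_0$ we get $c_i=0$. Hence $c_1^i=0$. A
nonzero nef class on $X_z=\Bl_{\proj^{i-2}}\proj^k$ has nonzero $l$-th power, and $l\ge i$. So
$p^*c_1$ vanishes on $\Pi=\cycl(X_0)$, and $c_1=0$, a contradiction.
\end{proof}

\begin{theorem}\label{part1}
If $\rho_X\ge3$ and $X$ has a positive family, then $(Y,B)$ is as in one of the cases
{\rm(1)--(6)} of Theorem \ref{main}.
\end{theorem}

\begin{proof}
By Proposition \ref{small} and Lemma \ref{bundle} we can assume that $\dim Z=i$ and $Y=\proj_Z(\cE)$.\par
\medskip
{\bf Case a)}\quad Some rational curve on $Y$ has degree less than $i$.\par
\medskip
Among these curves choose $\Gamma$ of least degree with respect to an ample divisor. It is not
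contracted by $\pi_Y$, and by (\ref{deg}) it lies in $B$ and has $a<0$. Its family in $B$ is unsplit,
and $\kappa\ge i+1$ by (\ref{sec}). By Lemma \ref{Bprod}, $B=\proj^i\times\proj^{i-2}$ and $Z=\proj^i$.
By (\ref{sec}) again, $N$ restricts to $\Ol(-1)^{l+1}$ on all lines in the factors $\proj^i$.\\
Normalize $\cE$ so that the tautological bundle is trivial on these lines. Then $B$ is defined by a
quotient $\cE\to\Ol^{i-1}$, whose kernel is isomorphic to $N^*|_{\proj^i}$, hence to $\Ol(1)^{l+1}$ by
Theorem \ref{unif}. The extension splits, and we are in case (6).\par
\medskip
{\bf Case b)}\quad All rational curves on $Y$ have degree at least $i$.\par
\medskip
The cone $\cone(Y)=\sigma_*\cone(X)$ is spanned by finitely many rational curves, so $Y$ and $Z$ are
Fano. If $\cE$ has type $e_0\le\dots\le e_k$ on a rational curve $\lambda\subset Z$, a minimal section
over $\lambda$ has degree $\deg\lambda-\sum(e_j-e_0)\ge i$. By Theorems \ref{char} (b) and \ref{unif},
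either $Y=Z\times\proj^k$ with $Z=\proj^i$ or $\quadr^i$, or $Z=\proj^i$ and, up to a twist, $\cE$ is
$T_{\proj^i}(-1)\oplus\Ol^l$ or $\Ol(1)\oplus\Ol^k$. So $Y$ is as in (1), (4) or (5). Let $q$ be its
second contraction, onto $\proj^k$, $\proj^{k+1}$ or $\proj^{k+i}$.\par
The nontrivial fibers of $q$ are connected by lines of degree at most $i+1\le k$. By (\ref{deg}) such a
line lies in $B$ as soon as it meets $B$, so $B=q^{-1}(q(B))$. If all fibers of $q|_B$ have dimension
$i$, then $B=Z\times q(B_z)$; this gives (1), and the first possibility in (4) and (5).\\
Otherwise $q(B)\not\subset\Lambda$, and $q(B)$ has dimension $i-1$ in case (4) and $2i-2$ in case (5).
Moreover $\dim(q(B)\cap\Lambda)\le b-1-i=i-3$. The spaces $q(Y_z)$ are the $\proj^k$'s containing
$\Lambda$. So a general one meets $q(B)$ properly, and by Bertini's theorem the intersection cycle is the
linear space $q(B_z)$. Hence $q(B)$ is linear. In case (5) it is transverse to $\Lambda$, by the
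dimension of the intersection. In case (4), $B$ is a smooth divisor of bidegree $(1,1)$ in
$\proj^i\times q(B)$, so its equation has rank $i$ and $q(B)\cap\Lambda=\emptyset$.
\end{proof}

\section{Manifolds without a positive family}

\begin{theorem}\label{part2}
If $\rho_X\ge3$ and $X$ has no positive family, then $(Y,B)$ is as in case {\rm(7)} of Theorem
\ref{main}.
\end{theorem}

\begin{proof}
Let $R_1$ be any extremal ray with $E\cdot R_1>0$, let $\tau\colon X\to X'$ be its contraction and $V^1$
a family of least degree in $R_1$, and let $\Pi$ be the span of $R_\sigma$ and $R_1$. The family $V^1$ is
not dominating, so its pointed loci have dimension at least $i$. Every point of $\loc(V^1)$ lies on a
component $S$ of some $\loc(V^1)_{F_\sigma}$, with $\dim S\ge k$ and $\cycl(S)\subset\Pi$. By Proposition
\ref{key} there is a family $V^2$ such that
\begin{equation}\label{star}
V^2\text{ is unsplit},\qquad [V^2]\notin\Pi,\qquad \loc(V^2)\cap\loc(V^1)\ne\emptyset .
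\end{equation}

\step{1}{Every family satisfying {\rm(\ref{star})} is dominating, of degree $i$, and has
$E\cdot V^2=0$. Moreover $b=2i-2$, and $\tau$ is a smooth blow-up with fibers $\proj^i$.}
For a suitable $S$ we have $\dim\loc(V^2)_S\ge k+i-1\ge n-1$. So $\loc(V^2)$ meets a pointed locus of
$V^1$ at least in a curve, and this curve meets $E$. Let $x\in E$ be a point of both loci, and let $G_j$
be a component of $\loc(V^j_x)$. The map $\sigma$ is finite on each $G_j$, and
$\sigma(G_1)\cap\sigma(G_2)$ is finite. Intersecting in $B$ we get
\begin{equation}\label{inB}
\dim(G_1\cap E)+\dim(G_2\cap E)\le b\le 2i-2 .
\end{equation}
Suppose $E\cdot V^2>0$. Then $V^2$ is not dominating and $\dim G_2\ge i$, so by (\ref{inB}) neither $G_j$
lies in $E$. If $F_\sigma\ni x$, each $\loc(V^j)_{F_\sigma}$ then has a component of dimension at least
$k$ not contained in $E$. The images of these components in $Y$ pass through $\sigma(x)$ and, as $2k>n$,
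share a curve. This contradicts $[V^2]\notin\Pi$.\\
So $E\cdot V^2\le0$ and $G_2\subset E$. By (\ref{inB}), $\dim G_2=i-1$ and $b=2i-2$. By Lemma \ref{loci}
(a), $V^2$ is dominating of degree $i$, and therefore $E\cdot V^2=0$.\par
We can now apply (\ref{inB}) to any component $G_1$ of a nontrivial fiber of $\tau$ and a point
$x\in G_1\cap E$, and we obtain $\dim G_1\le i$. Since there is no positive family, $\tau$ is birational,
and we conclude by Proposition \ref{contr}. We denote by $E_1$ the exceptional divisor of $\tau$ and by
$B'$ its center, which has dimension $k-1$.

\step{2}{We have $E\cdot V^1=1$, and we can choose $V^2$ so that $E_1\cdot V^2>0$.}
If $E\cdot V^1\ge2$, then by Remark \ref{transv} we can apply Lemma \ref{secant} to $V^1$. We get
$\dim(A\cap B)\ge k-1\ge b$, so $B\subset A$ and $\cycl(E)\subset\Pi$. This is impossible, because $E$
contains curves of $V^2$.\par
Let $m=E_1\cdot f\ge0$. If $m\ge2$, the same argument for the blow-up $\tau$ and the family $V^\sigma$
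gives $\cycl(E_1)\subset\Pi$. Then the curves of $V^2$ through points of $E_1$ do not lie in $E_1$, and
$E_1\cdot V^2>0$.\par
If $m\le1$, the effective divisor $E_1+mE$ is nonpositive on $R_\sigma$ and $R_1$, so it is positive on an
extremal ray $R_2\not\subset\Pi$. If $E_1\cdot R_2>0$ we take for $V^2$ a family of least degree in $R_2$.
Otherwise $m=1$ and $E\cdot R_2>0$. By Step 1, applied to $R_2$, the locus of this family is a divisor.
It meets some $F_\sigma$ in positive dimension, so it meets $E_1$. The family then satisfies
(\ref{star}) and is positive on $E$, against Step 1.

\step{3}{We have $B\simeq\Bl_{\proj^{i-2}}\proj^{2i-2}$ and $E\simeq B\times\proj^l$.}
A component $S_2$ of $\loc(V^2)_{F_\sigma}$ has dimension at least $k$ and meets $E_1$. So
$\loc(V^1)_{S_2}=E_1$, and moreover $\loc(V^2)_{E_1}=X$. By Lemma \ref{loci} (c),
$$\cone(X)\subset R_\sigma+\real[V^1]+\real[V^2].$$
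Hence $[V^1]$ and $[V^2]$ lie on a two-dimensional face; let $\f\colon X\to Z'$ be its contraction. A
general fiber $\Phi$ contains a nontrivial fiber $G$ of $\tau$ and also $\loc(V^2)_G$, so
$\dim\Phi\ge2i-1=n-l$. As $\f$ is finite on $F_\sigma$, we get $\dim Z'=l$.\par
The Fano manifold $\Phi$ has pseudoindex at least $i$, and $\tau|_\Phi$ is a smooth blow-up with center of
dimension $k-1-l=i-2$. By Theorem \ref{AO}, $\Phi=\Bl_{\proj^{i-2}}\proj^{2i-1}$. The curves of $V^2$ in
$\Phi$ have degree $i$ and are positive on $E_1$, so they have the class of the lines meeting the center.
Since $E\cdot V^1=1$ and $E\cdot V^2=0$, the divisor $E\cap\Phi$ is the strict transform of a hyperplane
containing the center. It is connected and rational, and it dominates $B$. Lemma \ref{product} now gives
$Z'\simeq\proj^l$, $E\simeq B\times\proj^l$ and $B\simeq E\cap\Phi$.

\step{4}{Conclusion.}
The induced map $\f'\colon X'\to\proj^l$ is an elementary contraction with general fiber $\proj^{2i-1}$, on
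which $E'=\tau(E)$ cuts a hyperplane. So $\f'$ has length $2i$ and $E'$ is $\f'$-ample. The fibers of
$E'\to\proj^l$ have dimension at most $2i-2$, so $\f'$ is equidimensional. By Proposition \ref{contr} (b)
it is a projective bundle, and $E'$ is a subbundle of hyperplanes.\par
The birational map $E\to E'$ contracts the same curves as $B\times\proj^l\to\proj^{2i-2}\times\proj^l$, and
its exceptional locus is $E\cap E_1$. Hence $E'=\proj^{2i-2}\times\proj^l$, $B'=\proj^{i-2}\times\proj^l$ and
$m=0$. From $\tau^*E'=E+E_1$ we see that $E'$ has normal bundle $\Ol(1,-1)$. So
$\f'_*\Ol(E')\otimes\Ol(1)$ is an extension of $\Ol^{2i-1}$ by $\Ol(1)$, which splits. This means that $X'$ is
the blow-up of $\proj^n$ along a $\proj^{2i-2}$, with exceptional divisor $E'$, and that $B'$ is the preimage
of a $\proj^{i-2}\subset\proj^{2i-2}$. Performing the two blow-ups in the opposite order we obtain (7).
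\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After Theorems \ref{part1} and \ref{part2} it remains to check the examples. Cases (1)--(3) are products
with the manifolds of Theorem \ref{AO}. In case (6),
$X=\proj_{\proj^l\times\proj^i}(\Ol^{i-1}\oplus\Ol(1,1))$, and $-K_X=i\xi+\Ol(l,i)$ with $\xi$ the
tautological class.\par
In cases (4), (5) and (7) the two contractions of $Y$ are given by base point free divisors $A$ and $H$ with
$-K_Y=iA+(k+1)H$, and $B$ is the scheme-theoretic preimage of a linear space under $|H|$. So $H-E$ is base
point free on $X$, and
$$-K_X=l(H-E)+iH+iA .$$
Every curve is positive on one of the three divisors, so $X$ is Fano and $i_X\ge i$. The strict transform of
a line with $A$-degree zero which meets $B$ in a point has degree $i$.\par
In each of the cases (4)--(7) the three elementary contractions are supported by the sums of two of the three
nef divisors, and this gives the last column of the table.
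\end{proof}

\begin{remark}
In case (7), $Y$ is Fano and $X$ has a dominating unsplit family. The only ray positive on $E$ is divisorial,
so by Proposition \ref{face} there is no positive family. For $i=2$ this is an exception to Proposition 5.6 in
the arXiv version of \cite{CO}. The cone is of type (d) in \cite[Theorem 1.1]{CO}, so the statement of that
theorem is not affected.
\end{remark}

\section{Manifolds of Picard number two}

In this section $\rho_X=2$, so $Y$ is a Fano manifold of Picard number one. We denote by $\tau$ the contraction
of the second ray $R$; note that $E\cdot R>0$.

\begin{proposition}\label{pn}
If $Y\simeq\proj^n$, then $X$ is as in case {\rm(a)} or {\rm(b)} of Theorem \ref{two}.
\end{proposition}

\begin{proof}
If $B$ is linear we are in case (a). Otherwise let $V$ be the family of the strict transform of a general secant
line. We have $i\le\deg V\le n+1-2l\le 2i-l$, so $l=i$, $b=2i-2$, $n=3i-1$, and $V$ is unsplit with
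$E\cdot V=2$.\par
If the secant lines fill $\proj^n$, then $[V]\in R$ by Proposition \ref{face}. If not, since $n=\frac32b+2$,
Zak's theorem on linear normality \cite{Za} leaves two possibilities. The first is that $B$ is a Severi variety;
then the quadrics through $B$ define a birational morphism on $X$ which contracts $V$ \cite{ES}. The second is
that the secant lines fill a proper linear subspace. Its strict transform $P$ is smooth, of dimension at most
$3i-2$, and is the base locus of $|\sigma^*\Ol(1)-E|$. This system is negative on $V$, hence on $R$, so
$\Exc(R)\subset P=\loc(V)$. A component of a nontrivial fiber of $\tau$ has dimension at least $i$, and it meets a
component of some $\loc(V)_{F_\sigma}$ of dimension at least $2i-1$. Both lie in $P$, so they share a curve, and
$[V]\in R$ by Lemma \ref{loci} (c).
\end{proof}

Let $W$ be a minimal dominating family on $Y$, of degree $w$, and let $\mathcal W$ be its closure in the Chow
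variety. For a very general point $x$ let $S_x$ be a component of $\loc(W_x)$.

\begin{lemma}\label{w}
We have $w\ge k+1$, so $\dim S_x\ge k$. If $w=k+1$, a cycle of $\mathcal W$ which meets $B$ and is not contained
in it is an irreducible curve $\Gamma$ with $\deg\tl\Gamma=i$ and $E\cdot\tl\Gamma=1$.
\end{lemma}

\begin{proof}
As $\rho_Y=1$, any two points are joined by a chain of cycles of $\mathcal W$ \cite[IV.4.14]{Ko}. So some cycle
meets $B$ and is not contained in it. Any such cycle has a component with the same two properties, and we apply
(\ref{deg}).
\end{proof}

From now on $Y\not\simeq\proj^n$, so $w\le n$ by Theorem \ref{char} (a). If a curve $\Gamma$ of $W$ through a very
general point meets $B$, then $\tl\Gamma$ belongs to a dominating family of degree
$w-lE\cdot\tl\Gamma\le b+1<2i$. This is a positive family, and $E\cdot\tl\Gamma=1$ because $b+1-l<i$. By
Proposition \ref{face} we are then in case (a). So we assume that $S_x\cap B=\emptyset$ for very general $x$, and
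we regard $S_x$ as a subvariety of $X$.

\begin{lemma}\label{eone}
If $X$ has a positive family $V$, then $E\cdot V=1$, and we are in case {\rm(a)}.
\end{lemma}

\begin{proof}
A general curve of $V$ is free and meets $E$ transversally. If $E\cdot V\ge2$, Lemma \ref{secant} gives a variety
$A$ of dimension at least $k$ whose very general point $x$ is very general in $Y$. Since $2k>n$, there is a curve
through $x$ in $A\cap S_x$. This curve meets $B$, a contradiction.
\end{proof}

The following result completes the proof of Theorem \ref{two}. As in the last section of \cite{CO}, the point is
to recognize the target of $\tau$ as a projective space.

\begin{theorem}\label{exc}
If $Y\not\simeq\proj^n$ and $X$ has no positive family, then $X$ is as in case {\rm(c)} of Theorem \ref{two}.
\end{theorem}

\begin{proof}
Apply Proposition \ref{key} to $S=S_x$ and $D=E$. We obtain an unsplit family $V$ whose locus meets $S$, with
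$E\cdot V\neq0$; as $S\cap E=\emptyset$, we have $E\cdot V>0$. The family is not dominating, so
$$k+i-1\ge n-1\ge\dim\loc(V)_S\ge w+\deg V-2\ge k+i-1 .$$
Hence $b=2i-2$, $w=k+1$, $\deg V=i$, and $E_1=\loc(V)=\loc(V)_S$ is a prime divisor. The curves of $S$ have
$E$-degree zero, so their classes are positive combinations of $f$ and $[V]$. By Lemma \ref{loci} (c),
$\cone(E_1)\subset R_\sigma+\real[V]$.\par
The contraction $\tau$ is birational. Otherwise its fiber through $x$, which meets $S$ in a finite set, would have
dimension at most $i$, and $R$ would contain a positive family.

\step{1}{The class $[V]$ belongs to $R$.}
Suppose not. Then $E_1$ contains no curve of $R$. The nontrivial fibers of $\tau$ have components of dimension at
least two, so they miss $E_1$. Thus $E_1\cdot R=0$ and $E_1\cdot f>0$, and $\Exc(\tau)$ meets each $F_\sigma$ in a
finite set. Lemma \ref{loci} (b), applied to a family of least degree in $R$ and a fiber $F_\sigma$ meeting its
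locus, therefore gives an irreducible $G$ of dimension at least $k$ inside a fiber of $\tau$.\par
As $k>b$, there is a point $y\in\sigma(G)\setminus B$. By semicontinuity the cycles of $\mathcal W$ through $y$
sweep out a set of dimension at least $k$ at $y$. This set contains a curve of $\sigma(G)$ through $y$, and that
curve meets $B$ because $E\cdot R>0$. By Lemma \ref{w} there is an unsplit family $V'$ whose locus meets $G$, with
$\deg V'=\deg V$ and $E\cdot V'=1\le E\cdot V$. In particular $[V']\notin R$. By Lemma \ref{loci}, $\loc(V')_G$ has
a component of dimension at least $n-1$, all of whose curves are positive on $E$. But this component meets some
$F_\sigma$ in dimension at least $l-1\ge1$, a contradiction.

\step{2}{The contraction $\tau$ is a smooth blow-up of $\proj^n$.}
We have $\Exc(\tau)=E_1=\loc(V)_S$, so every component of a nontrivial fiber meets $S$ and has dimension at most
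$i$. By Proposition \ref{contr}, $\tau\colon X\to X'$ is a smooth blow-up, with center $B'$ of codimension $i+1$.
Every curve in $S$ meets $E_1$, since $\sigma(E_1)$ is ample.\par
Let $T$ be a minimal dominating family on $X$. If $E\cdot T>0$, then $T$ is not unsplit, so
$\dim\loc(T_x)\ge2i-1$ and $\loc(T_x)\cap S$ contains a curve, which is impossible. Thus $E\cdot T=0$ and
$\deg T=w$. In other words, every dominating family on $X$ has degree at least $k+1$, and has $E$-degree zero if
equality holds.\par
Let $W'$ be a minimal dominating family on the Fano manifold $X'$; then $\deg W'\ge k+1$. Its locus at $\tau(x)$
meets $B'$, since otherwise its preimage would share with $S$ a curve missing $E_1$. The strict transform of a curve
of $W'$ joining $\tau(x)$ to $B'$ belongs to a dominating family $T$ with $E_1\cdot T\ge1$, and
$$k+1\le\deg T=\deg W'-i\,E_1\cdot T\le n+1-i=k+1 .$$
So $X'\simeq\proj^n$ by Theorem \ref{char} (a), $E_1\cdot T=1$ and $E\cdot T=0$.

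\step{3}{Conclusion.}
Let $h=\tau^*\Ol(1)$. Since $E\cdot T=0$, the divisor $E$ is a positive multiple of $h-E_1$, and $E\cdot f=-1$ gives
$E\sim h-E_1$. Together with $-K_X\cdot f=l$ this yields $h\cdot f=1$ and $E_1\cdot f=2$. So $\tau(E)$ is a
hyperplane containing $B'$, and by Remark \ref{transv} a general $\tau(F_\sigma)$ is a linear space which meets $B'$
in a reduced quadric hypersurface. The divisor $2h-E_1$ supports $R_\sigma$, so $\sigma$ contracts all secant lines
of $B'$ not contained in $B'$.\par
Hence the secant lines of $B'$ fill the hyperplane, and the entry locus of a general point is a quadric of dimension
$\delta=l-1$. That is, $B'\subset\proj^{n-1}$ is a QEL-manifold of type $\delta$ in the sense of \cite{Ru}. As
$\dim B'=l+i-2$, we have $\frac12\dim B'\le\delta<\dim B'$. By Russo's classification
(\cite[Corollaries 3.1 and 3.2]{Ru}, see also \cite[\S4]{FH}), the QEL-manifolds in this range whose secant lines
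fill the ambient space are
$$(\proj^1\times\proj^2)_s\ \ (s\le1),\qquad\proj^1\times\proj^3,\qquad\G(1,4)_s\ \ (s\le2),\qquad S^{10}_s\ \ (s\le2).$$
We exclude $S^{10}_s$ for $s=1,2$, where $l=7-s$. The quadrics through $S^{10}$ contract the $\proj^7$'s which are
kernels of Clifford multiplication by isotropic vectors. Their annihilators are the analogous spaces in the dual
half-spin representation, and these fill the dual $\proj^{15}$. So every hyperplane contains one of the $\proj^7$'s,
and the span of $S^{10}_s$ meets one of them in a linear space of dimension at least $8-s$. This space is not
contained in $S^{10}$, whose linear subspaces have dimension at most four. Its strict transform is contracted by
$\sigma$, which is impossible since $8-s>l$.\par
For the other seven manifolds it is shown in \cite[\S\S2--3]{FH} that $|2h-E_1|$ defines a smooth blow-down to the
pair $(Y,B)$ in the table. The formula $-K_X=lh+i(2h-E_1)$ shows that $X$ is Fano of pseudoindex $i$.
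\end{proof}

\section{Centers of dimension equal to the pseudoindex}

\begin{proof}[Proof of Theorem \ref{equal}]
If $b=i$ and $n\ge6$, case (b) of Theorem \ref{two} does not occur, and case (c) gives a plane in $\G(1,4)$, which is
in (iii). So let $R$ be spanned by a positive family $V$ with $E\cdot V=1$, of degree $d\ge b$, and let
$\tau\colon X\to Z$ be its contraction. Define the $\quadr$-divisors
$$H=-K_Y/(l+d),\qquad D=H-E,\qquad L=(l+1)H|_B-\det N ,$$
where pull-backs are omitted. We will see that $H$ is the generator in the statement. We have $H\cdot V=1$, and $D$
supports $R$. The class $L=\sigma_*((D|_E)^{l+1})$ is nef, and
$$-K_X=lD+dH,\qquad -K_E=(l+1)D+(d-1)H,\qquad -K_B=(d-1)H+L .$$
In particular $E$ and $B$ are Fano. The map $E\to Z$ is surjective with connected fibers, because $E$ is ample on a
general fiber of $\tau$, and has degree one if this fiber is a curve. As $\rho_E>\rho_Z$, the class $D|_E$ is not
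ample.

\step{1}{The degree of $H$ on every rational curve in $B$ is an integer.}
Otherwise choose a rational curve $\Gamma\subset B$ for which $t=H\cdot\Gamma$ is not an integer and is minimal with
this property. Its family in $B$ is unsplit, so $\kappa\le b+1$. For every curve of the family
$t-a=D\cdot\tl\Gamma>0$, and $\kappa-\epsilon=-K_E\cdot\tl\Gamma$. By (\ref{sec}) and the formula for $-K_E$,
$$\kappa-\epsilon\ge b-a\quad\text{if }a\le0,\qquad\qquad\kappa-\epsilon>(b-1)a\quad\text{if }a\ge1 .$$
In both cases $\kappa\ge b+\epsilon$.\par
If $\kappa=b+1$, then $B\simeq\proj^b$ by Lemma \ref{loci} (a) and Theorem \ref{char} (c), and the curves $\Gamma$ are
the lines. Since $\epsilon\le1$ and $\det N\cdot\Gamma=(l+1)a-\epsilon$, the numbers $a$ and $\epsilon$ do not depend on
the line. By Theorem \ref{unif}, $N^*(a)$ is nef. As $t>a$, the class $D|_E$ is ample, a contradiction.\par
If $\kappa=b$, then $\epsilon=0$ and $a\in\{0,1\}$, and the family dominates $B$ by Lemma \ref{loci} (a). The curves
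$\tl\Gamma$ cover $E$ and $E\cdot\tl\Gamma\ge0$, so a general one is free in $X$; its degree is $b+a$. If $a=0$ we get
a dominating family of degree $b$ on $Y$, against Lemma \ref{w}. If $a=1$ we get a positive family, which lies in $R$
by Proposition \ref{face}, against $D\cdot\tl\Gamma>0$.

\step{2}{The class $H$ is integral. If $L\equiv0$, then $B$ is the complete intersection of $l+1$ members of $|H|$.}
Assume $L\equiv0$. Then $D^{l+1}$ vanishes on the preimage of every curve of $B$, so all fibers $F_\sigma$ have the
same image in $Z$, and $\dim Z=l$. By Lemma \ref{product}, $Z\simeq\proj^l$ and $D\equiv\tau^*\Ol(1)$. So $H$ is
integral, and $H-E$ is generated by $l+1$ sections, which cut out $B$.\par
Assume $L\not\equiv0$. By Step 1 an extremal ray of $B$ on which $L$ is positive has length at least $b$. By
Proposition \ref{contr} and Theorem \ref{char} (b), $B$ is $\proj^b$, $\quadr^b$ or a $\proj^{b-1}$-bundle over
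$\proj^1$, with $L$ positive on the fibers in the last case. In all cases $H_2(B,\mathbb Z)$ is generated by rational
curves, so $H|_B$ and $D|_E$ are classes of line bundles. By the Contraction Theorem on the Fano manifold $E$, the
latter is pulled back from $Z$. The pull-back of this line bundle to $X$ has degree one on $f$ and zero on $R$, so its
class is $D$. Thus $H$ is integral.\par
In both cases $H$ generates $\operatorname{Pic}(Y)$, since $H\cdot V=1$. So $Y$ has index $l+d=n-1+(d-b)$, and
$b=i_X=\min(l,d)$.

\step{3}{The list.}
We refer to \cite{Fu} for the classification of manifolds of index at least $n-1$. If $d>b$, then $Y$ is $\proj^n$ or
$\quadr^n$, and $l=b$. If moreover $L\not\equiv0$, the formula for $-K_B$ forces $(B,H)=(\proj^b,\Ol(1))$. So we are
in case (i).\par
If $d=b$, then $Y$ is a del Pezzo manifold, and $L\equiv0$ gives case (ii). Let $L\not\equiv0$. By Step 2 and the
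formula for $-K_B$, the pair $(B,H)$ is $(\proj^b,\Ol(1))$, $(\proj^2,\Ol(2))$, $(\quadr^b,\Ol(1))$ or a scroll over
$\proj^1$. It has sectional genus zero, that is, $L\cdot H^{b-1}=2$. As $D$ is nef and $D^n=0$,
$$H^n=\sum_jE\cdot H^jD^{n-1-j}\ge E\cdot H^bD^l+E\cdot H^{b-1}D^{l+1}=H^b\cdot B+2 .$$
Thus $3\le H^n\le5$, $H$ is very ample, and $B$ has degree at most three. If it has degree three, then $H^n=5$, so
$n=6$ and $b=2$, and $B$ is a cubic scroll in $\proj^4$.\par
Suppose that $B$ is not linear. Then $H^n\ge4$ and $Y$ is cut out by quadrics. We claim that these restrict to the span
of $B$ as the complete system of quadrics through $B$. Otherwise $Y$ contains the span of $B$, if $B$ is a quadric, or
the plane residual to $B$ in a pencil of quadrics, if $B$ is a cubic scroll; this plane meets $B$ in a conic. In both
cases $Y$ contains a line, not in $B$, whose strict transform is negative on $D$. This proves the claim, and we are in
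case (iii).\par
\medskip
Conversely, for the pairs in the list $D=H-E$ is base point free, and $-K_X=lD+dH$ with $\min(l,d)=b$. So $X$ is Fano
and $i_X\ge b$. In case (i) we have $\deg f=b$. In cases (ii) and (iii) the lines through a point of $B$ sweep out a
set of dimension at least $n-2>b$, and the strict transform of one not contained in $B$ has degree $b$.
\end{proof}

\end{document}
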